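\documentclass[12pt]{amsart}
\usepackage{amsthm,amssymb}
\def\Z{{\mathbb Z}}
\def\C{{\mathbb C}}
\def\e{\varepsilon}
\DeclareMathOperator{\Det}{Det}
\DeclareMathOperator{\Pic}{Pic}
\theoremstyle{plain}
\newtheorem{prop}{Proposition}
\newtheorem{thm}{Theorem}
\theoremstyle{definition}
\newtheorem*{rem}{Remark}

\title{Theta functions with vanishing hyperdeterminant}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We solve the Schottky problem for the discrete CKP equation, which is the vanishing of Cayley's hyperdeterminant, for polarizations of degree one and two all of whose divisors are integral (see theorem \ref{main}). In degree one the equation characterizes hyperelliptic Jacobians. In degree two it characterizes Prym varieties of bielliptic curves, together with double covers of hyperelliptic Jacobians. We also show that Jacobians are characterized by the hyperdeterminant being the square of a suitable theta function.

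The proofs produce a trisecant and apply Krichever's theorem. In degree two the trisecant lives on an auxiliary abelian variety of dimension one higher, which we construct from the equation.
\end{abstract}
\maketitle

The Hirota, Miwa and Kashaev equations are the discrete forms of the KP, BKP and CKP hierarchies (see Schief \cite{Sc}). For the first two, the existence of theta-functional solutions is known to determine the geometry of a complex principally polarized abelian variety (ppav). The Hirota equation expresses the existence of a trisecant of the Kummer variety, and Krichever \cite{K1} proved Welters' conjecture that this characterizes Jacobians. The Miwa equation corresponds to quadrisecant planes, and Grushevsky and Krichever \cite{GK} characterized principally polarized Prym varieties by a symmetric pair of these.

The third equation, found by Kashaev \cite{Ka} in the Ising model, is quartic rather than bilinear. It says that the hyperdeterminant of the eight values of a function at the vertices of a cube is zero. Its algebro-geometric solutions come from curves with an involution (see Doliwa \cite{Do}, and Krichever and Zabrodin \cite{KZ} for the continuous hierarchy). This leads to the following

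\smallskip\noindent
{\bf Problem.} {\it Which polarized abelian varieties carry a theta function that solves the Kashaev equation?}
\smallskip

Krichever \cite{K2} characterized Jacobians of curves with an involution, but there the ambient ppav is part of the data. In the problem above we are only given the would-be Prym variety. Hyperelliptic Jacobians were recently characterized by the dimension of the singular locus of the theta divisor, by Meng and Popa \cite{MP} and Huang and Jiang \cite{HJ}. We do not use these results, and we know of no earlier converse theorem for the Kashaev equation.

In this paper we answer the question for polarizations $L$ with $h^0(L)\le2$ whose divisors are integral. These correspond to double covers of curves of genus zero and one. The steps of the lattice need only avoid an explicit finite set, and in particular need not generate a dense subgroup. We do not settle the problem for polarizations of higher degree.

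\section{The Kashaev equation as a condition on theta functions}
We first fix the notation, recall the known solutions, and state the results. For an array $(a_I)$ indexed by $I\subset\{1,2,3\}$, with $a_0:=a_\emptyset$, and for $\{i,j,k\}=\{1,2,3\}$, put
$$
 \Delta_{ij}:=a_ia_j-a_0a_{ij},\qquad \Delta'_{ij}:=a_{ik}a_{jk}-a_ka_{123},
$$
$$
 P:=a_0^2a_{123}-a_0(a_1a_{23}+a_2a_{13}+a_3a_{12})+2a_1a_2a_3.
$$
Cayley's hyperdeterminant is, for any choice of $k$,
\begin{equation}\label{det}
 \Det=(a_0a_{123}+a_ka_{ij}-a_ia_{jk}-a_ja_{ik})^2-4\Delta_{ij}\Delta'_{ij},
\end{equation}
and it satisfies
\begin{equation}\label{det2}
 a_0^2\Det=P^2-4\Delta_{12}\Delta_{13}\Delta_{23}.
\end{equation}
If the $a_I/a_0$ are the principal minors of a $3\times3$ matrix $S$, then
\begin{equation}\label{minors}
 \Det=a_0^4\,(S_{12}S_{23}S_{31}-S_{21}S_{32}S_{13})^2.
\end{equation}
In particular $\Det=0$ for symmetric $S$ (see Holtz and Sturmfels \cite{HS}).

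Let $A$ be an abelian variety of dimension $g\ge2$ with an ample line bundle $L$, and let $K(L)$ be the finite group of translations preserving $L$. We view sections as theta functions on $\C^g$. Given $0\ne\tau\in H^0(L)$, vectors $U_1,U_2,U_3\in\C^g$ and constants $c_{ij}=c_{ji}\in\C^*$, set
\begin{equation}\label{array}
 a_I(z):=\Bigl(\prod_{i<j\in I}c_{ij}\Bigr)\,\tau\Bigl(z+\sum_{i\in I}U_i\Bigr).
\end{equation}
We say that $\tau$ {\it solves the Kashaev equation} if $\Det\equiv0$ for some $c_{ij}$ and some $U_i$ with $2U_i\notin K(L)$ for all $i$.

For a ppav we write $\theta$ for the Riemann theta function and $\Theta_v$ for the divisor of $\theta(z+v)$. If the ppav is indecomposable, the Kummer map $v\mapsto\Theta_v+\Theta_{-v}\in|2\Theta|$ is injective modulo $\pm1$. We use the following result.

\smallskip\noindent
{\bf Krichever's theorem} (\cite{K1}). {\it An indecomposable ppav whose Kummer variety has three distinct collinear points is a Jacobian.}
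\smallskip

If $h^0(L)=2$, write $A=\C^g/(\Omega\Z^g+{\rm diag}(2,1,\dots,1)\Z^g)$. After a translation, $H^0(L)$ has the basis of even functions
$$
 \varphi_\e(z):=\sum_{n\in\Z^g+\e e_1/2}e^{\pi i(\Omega n,n)+2\pi i(n,z)},\qquad\e=0,1,
$$
where $e_1$ is the first coordinate vector. Let $\theta_0(s),\theta_1(s)$ be the same functions for the elliptic curve $E=\C/(\omega\Z+2\Z)$. Then
\begin{equation}\label{glue}
 \widetilde\theta(s,z):=\theta_0(s)\varphi_0(z)+\theta_1(s)\varphi_1(z)
\end{equation}
is a sum over a lattice of rank $g+1$, so it is the theta function of a ppav $\widetilde A$. This ppav contains $E$ and $A$ as complementary abelian subvarieties, it induces $L$ on $A$, and $E$ has degree two in it. Every ppav containing an elliptic curve of degree two is of this form (Debarre \cite{De}). If $\widetilde A=Jac(C)$, then $C\to\widetilde A/A\simeq E$ has degree two, and we call $(A,L)$ a {\it bielliptic Prym variety}.

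\begin{prop}[{\rm a consequence of Fay \cite{F}, corollary 2.19; compare \cite{Do}}]\label{exist}
Hyperelliptic Jacobians carry solutions of the Kashaev equation, and so do bielliptic Prym varieties for which all members of $|L|$ are integral.
\end{prop}
\begin{proof}
Take distinct points $x_i,y_i$ on a curve, identified with lifts of their Abel--Jacobi images, and let $\mathcal E$ be the prime form. By Fay's identity the matrix
\begin{equation}\label{fay}
 S_{ij}=\frac{\mathcal E(x_i,y_i)}{\mathcal E(x_i,y_j)}\,\frac{\theta(z+x_i-y_j)}{\theta(z)}
\end{equation}
has principal minors $a_I/a_0$ as in (\ref{array}), with $\tau=\theta$ and $U_i=x_i-y_i$.

Now let the $x_i$ be general, let $y_i$ be their images under the involution, and use a fixed point of the involution as base point. In the hyperelliptic case $x_i=v_i$ and $y_i=-v_i$. In the bielliptic case $x_i=(s_i,v_i)$ and $y_i=(s_i,-v_i)$, and we restrict to $s=0$, so that $\tau(z)=\widetilde\theta(0,z)$. The numerators $X_{ij}$ in (\ref{fay}) are $\theta(z+v_i+v_j)$ and $\widetilde\theta(s_i-s_j,z+v_i+v_j)$ respectively, and both are symmetric in $i,j$. By (\ref{minors}), $\Det$ is then a constant multiple of $(X_{12}X_{13}X_{23}/\tau)^2$. This function has a pole, since $v_i+v_j\notin K(L)$, while $\Det$ is entire. So the constant is zero.
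\end{proof}

Our main result is the converse. For a principal polarization the integrality assumption just means that the ppav is indecomposable.

\begin{thm}[Main theorem]\label{main}
Assume that $h^0(L)\le2$ and that all members of $|L|$ are integral. Then some section of $L$ solves the Kashaev equation if and only if $(A,L)$ is one of the following:
\begin{enumerate}
\item[(a)] a hyperelliptic Jacobian;
\item[(b)] an \'etale double cover of a hyperelliptic Jacobian, with the pulled back polarization;
\item[(c)] a bielliptic Prym variety.
\end{enumerate}
\end{thm}

Dropping the symmetry of $S$ leads to a converse of Fay's identity in which nothing is assumed about the individual entries of $S$.

\begin{thm}\label{square}
An indecomposable ppav is a Jacobian if and only if there exist $U_1,U_2,U_3$, nonzero in $A$, and $c_{ij}\in\C^*$ such that for $\tau=\theta$ we have $\Det=h^2$, where $h$ is an entire function with the same factor of automorphy as $a_0a_{123}$.
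\end{thm}

\section{The Kashaev equation as a trisecant condition}
The first step is to factor the $\Delta_{ij}$, as one does when recovering a matrix from its principal minors (see Al Ahmadieh and Vinzant \cite{AV}). In the variable $w=z+(U_i+U_j)/2$, the function $\Delta_{ij}$ is the even section of $L^2$ given by
\begin{equation}\label{face}
 \Delta_{ij}=\alpha\,\tau(w+a)\tau(w-a)+\beta\,\tau(w+b)\tau(w-b),
\end{equation}
where $a+b=U_i$, $a-b=U_j$ and $\alpha\beta\ne0$. If the divisor of $\tau$ is integral and $U_i,U_j\notin K(L)$, the two products are not proportional, so $\Delta_{ij}\ne0$.

We will also use the following observation. A nef class on an abelian variety is represented by an effective divisor. So if all members of $|L|$ are integral, then the class of $L$ is not a sum of two nonzero nef integral classes.

\begin{prop}\label{even}
Assume that all members of $|L|$ are integral and that $\tau$ solves the Kashaev equation. Then $\Delta_{ij}=X_{ij}^2$ for entire functions $X_{ij}$ such that $P=2X_{12}X_{13}X_{23}$. Moreover, for some $c\in\C^*$,
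\begin{equation}\label{dodgson}
 X_{12}(z)X_{23}(z)=\tau(z+U_2)X_{13}(z)+c\,\tau(z)X_{13}(z+U_2),
\end{equation}
and likewise for any permutation of the indices.
\end{prop}
\begin{proof}
Write the divisor of $\Delta_{ij}$ as $2D+O$ with $O$ reduced. Then $D$ and $L-D\equiv O/2$ are nef, so $D=0$ or $O=0$. We have $\Delta'_{ij}(z)=c_{ik}c_{jk}\Delta_{ij}(z+U_k)$, and $\Delta_{ij}\Delta'_{ij}$ is a square by (\ref{det}). Thus $O$ is invariant under translation by $U_k$. If $D=0$, this gives $2U_k\in K(L)$, which is excluded. Hence $O=0$, and $\Delta_{ij}$ has an entire square root $X_{ij}$. By (\ref{det2}) we can choose the signs so that $P=2X_{12}X_{13}X_{23}$.

The symmetric matrix with diagonal entries $a_i$ and off-diagonal entries $X_{ij}$ now has principal minors $a_i$, $a_0a_{ij}$ and $a_0^2a_{123}$. The Desnanot--Jacobi identity gives $(X_{12}X_{23}-a_2X_{13})^2=a_0^2\Delta'_{13}$, and (\ref{dodgson}) follows by taking square roots.
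\end{proof}

For a principal polarization, the main theorem now reduces to the following statement.

\begin{prop}\label{hyp}
Let $(B,\Theta)$ be an indecomposable ppav, and let $a\ne\pm b$ be points of $B$. Suppose that for some $\alpha,\beta\in\C^*$ the divisor of $\alpha\theta(w+a)\theta(w-a)+\beta\theta(w+b)\theta(w-b)$ is twice a divisor. Then $B$ is a hyperelliptic Jacobian.
\end{prop}
\begin{proof}
The divisor in question is $2\Theta_e$ with $2e=0$. Translating by $e$, we may assume $e=0$. The Kummer images of $0,a,b$ are distinct and collinear, so $B=Jac(C)$ by Krichever's theorem. Suppose that $C$ is not hyperelliptic, so that its genus $g$ is at least $3$.

By Martens' theorem the Abel map $C^{(g-1)}\to\Theta$ contracts no divisor. The class group of the normal variety $\Theta$ is therefore
$$
 \Pic C^{(g-1)}=\Pic B\oplus\Z x,
$$
where $x$ is the class of $p+C^{(g-2)}$ (the decomposition follows from \cite{M}). Let $\iota$ be the action of $-1$ on $\Theta$. Weil's decomposition of $\Theta\cap\Theta_{p-q}$ shows that $x+\iota x\in\Pic B$.

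Put $D_v:=\Theta_v|_\Theta$, so that $\iota D_v=D_{-v}$. Restricting our identity to $\Theta$ gives $D_a+\iota D_a=D_b+\iota D_b$. Write
$$
 D_a=G+F,\qquad D_b=G+F',
$$
with $G,F,F'$ effective and $F,F'$ without common components. Then $F+\iota F=F'+\iota F'$, which forces $F'=\iota F$. Since $a\ne\pm b$, both $F$ and $G$ are nonzero. The class of $F-\iota F=D_a-D_b$ lies in $\Pic B$, so the coefficient of $x$ in $F$ is zero. Thus $F$ and $G$ are divisors of sections of $M|_\Theta$ and $N|_\Theta$, for line bundles $M,N$ on $B$ with $M+N\equiv\Theta$.

Recall that $H^1$ of a line bundle vanishes if its Hermitian form has at least two negative eigenvalues \cite[3.4]{BL}. Since $H^0(M|_\Theta)\ne0$, either $H^0(M)\ne0$ or $H^1(M-\Theta)\ne0$. So either $M$ is nef, or $N$ has at most one positive eigenvalue. The same holds with $M$ and $N$ exchanged. They cannot both be nef, because $B$ is indecomposable. They cannot both have at most one positive eigenvalue, because $g\ge3$. Hence one of them is nef of rank one, and by the same vanishing its sections extend from $\Theta$ to $B$.

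It follows that $F$ or $G$ contains the scheme $\Theta\cap Z$, where $Z$ is a translate of an abelian subvariety $B'$ of codimension one. We have $F\le D_a,D_{-b}$ and $G\le D_a,D_b$. After changing the sign of $b$ if necessary, $\theta(w)$ therefore divides both $\theta(w+a)$ and $\theta(w+b)$ on $Z$.

Let $E$ be the elliptic curve complementary to $B'$, and let $d=\Theta\cdot E$, which is at least $2$. The pullback of $\theta$ to $E\times B'$ is $\sum_{i=1}^d f_i\otimes f_i'$, where $(f_i)$ and $(f'_i)$ are bases of sections of the induced polarizations \cite{De}. In particular no translate of $\theta$ vanishes identically on $Z$, so our three functions have the same divisor on $Z$. Thus $a$ and $b$ lie in the kernel of $B\to\Pic^0B'$, which is $E$. Moreover the map $(f_1:\dots:f_d)$ identifies two points differing by $a\ne0$, so $d=2$. The Kummer image of $E$ is then a smooth conic containing three distinct collinear points, which is absurd.
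\end{proof}

We turn to the case $h^0(L)=2$. Write $\varphi_\e^\pm:=\varphi_\e(w\pm v)$, and define sections of $L^2$ by
\begin{align*}
 K_0(v)&:=\varphi_0^+\varphi_0^-+\varphi_1^+\varphi_1^-,&
 K_1(v)&:=\varphi_0^+\varphi_0^--\varphi_1^+\varphi_1^-,\\
 K_2(v)&:=\varphi_0^+\varphi_1^-+\varphi_1^+\varphi_0^-,&
 K_3(v)&:=\varphi_0^+\varphi_1^--\varphi_1^+\varphi_0^-.
\end{align*}
For $p=p_0\varphi_0+p_1\varphi_1$ and $r=r_0\varphi_0+r_1\varphi_1$ we have
\begin{equation}\label{coeff}
 2p(w+v)r(w-v)=\sum_j m_jK_j(v),
\end{equation}
where
$$
 (m_j)=(p_0r_0+p_1r_1,\ p_0r_0-p_1r_1,\ p_0r_1+p_1r_0,\ p_0r_1-p_1r_0).
$$
The group $K(L)\simeq(\Z/2)^2$ has two generators. Translation by $e_1$ changes the sign of $\varphi_1$, and translation by $\Omega e_1/2$ exchanges $\varphi_0$ and $\varphi_1$ up to a common exponential factor. So the $K_j(v)$ lie in four different eigenspaces of $H^0(L^2)$, which do not depend on $v$. A linear relation among products (\ref{coeff}) thus holds for each $j$ separately.

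We call a section of $L$ {\it special} if its divisor is invariant under some nonzero $\eta\in K(L)$. Up to scalars there are two for each $\eta$, namely $\varphi_0,\varphi_1$, then $\varphi_0\pm\varphi_1$, and then $\varphi_0\pm i\varphi_1$. The divisor of a special section descends to a principal polarization on $A/\eta$.

The next proposition constructs the missing elliptic curve. The choice of parameters is essentially Baxter's parametrization of the eight-vertex weights \cite{Ba}.

\begin{prop}\label{lift}
Assume that $h^0(L)=2$ and that all members of $|L|$ are integral. Let $J$ be $\{0,1,2\}$ or $\{0,1,2,3\}$, and suppose that
\begin{equation}\label{comp}
 \alpha K_j(a)+\beta K_j(b)=\rho_jK_j(e)\qquad\text{for all } j\in J,
\end{equation}
where $\alpha\beta\ne0$ and the numbers $\rho_j^2$ are distinct. Suppose that the tuples $(K_j(a))_{j\in J}$ and $(K_j(b))_{j\in J}$ are not proportional. If $3\notin J$, suppose also that $K_3(e)=0$. Then $(A,L)$ is a bielliptic Prym variety.
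\end{prop}
\begin{proof}
Let $\vartheta_0,\vartheta_1,\vartheta_2,\vartheta_3$ be the Jacobi theta functions of modulus $\omega/2$ with characteristics $00,01,10,11$. Multiplying the series shows that the analogue of $K_j(\delta)$ for $\theta_0(s),\theta_1(s)$ is $\vartheta_j(s)\vartheta_j(\delta)$. Hence the function (\ref{glue}) satisfies
\begin{equation}\label{add}
 2\,\widetilde\theta(s+\delta,w+v)\,\widetilde\theta(s-\delta,w-v)=\sum_{j=0}^3\vartheta_j(s)\vartheta_j(\delta)K_j(v).
\end{equation}

If $3\notin J$, put $\rho_3:=\infty$. The modular function $\lambda$ takes every value other than $0,1,\infty$. So we can choose $\omega$, and an even function $x$ of degree two on $\C/(\Z+\frac\omega2\Z)$, such that $x$ takes the value $\rho_j^2$ at the zero of $\vartheta_j$ for every $j$. Choose $\delta,\delta'$ with $x(\delta)=\infty$ and $x(\delta')=0$. Then $\vartheta_j(\delta)\ne0$ exactly for $j\in J$.

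For $j,k\in J$ the function $\vartheta_j^2/\vartheta_k^2$ is a constant multiple of $(x-\rho_j^2)/(x-\rho_k^2)$. Hence there is $\mu\ne0$ such that
$$
 \rho_j\vartheta_j(\delta)=\pm\mu\,\vartheta_j(\delta')\qquad\text{for all }j\in J.
$$
Replacing $\delta'$ by $\delta'+1$, $\delta'+\omega/2$ or $-\delta'$ multiplies the $\vartheta_j(\delta')$, up to a common factor, by $(+,+,-,-)$, $(+,-,+,-)$ or $(+,+,+,-)$ respectively. We may therefore assume that all the signs are $+$.

By (\ref{comp}) and (\ref{add}), the Kummer images of the points $(\delta,a)$, $(\delta,b)$, $(\delta',e)$ of $\widetilde A$ satisfy a linear relation with the nonzero coefficients $\alpha,\beta,-\mu$. (If $3\notin J$, the terms with $j=3$ vanish, because $\vartheta_3(\delta)=0$ and $K_3(e)=0$.) The first two images are distinct by assumption, and hence all three are.

The divisor of $\widetilde\theta$ on $E\times A$ is irreducible, because its fibers over $E$ are members of $|L|$. Thus $\widetilde A$ is indecomposable, and it is a Jacobian by Krichever's theorem.
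\end{proof}

\begin{proof}[Proof of the main theorem]
Proposition \ref{exist} gives solutions in cases (a) and (c), and pulling back gives them in case (b). Conversely, let $\tau$ be a solution. If $h^0(L)=1$, propositions \ref{even} and \ref{hyp} give (a). If $h^0(L)=2$ and $\tau$ is special, then (\ref{face}) descends to some $A/\eta$, and the same propositions give (b). So assume that $\tau=t_0\varphi_0+t_1\varphi_1$ is not special, that is,
\begin{equation}\label{gen}
 t_0t_1(t_0^4-t_1^4)\ne0.
\end{equation}

The function $X_{ij}$ has the divisor of $\psi_{ij}(z+y_{ij})$, for some $\psi_{ij}\in H^0(L)$ and $y_{ij}\in A$. Comparing line bundles in $\Delta_{ij}=X_{ij}^2$ shows that
$$
 \sigma_{ij}:=2y_{ij}-U_i-U_j\in K(L).
$$
Comparing them in $P=2X_{12}X_{13}X_{23}$ shows that $\sum y_{ij}-\sum U_i\in K(L)$. Doubling this, we get $\sigma_{12}+\sigma_{13}+\sigma_{23}=0$. So either some $\sigma_{ij}$ is zero, or the $\sigma_{ij}$ are the three nonzero elements of $K(L)$. In the variable $w$ of (\ref{face}), $X_{ij}$ has the divisor of $\psi_{ij}(w+e)$, where $2e=\sigma_{ij}$.

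\smallskip\noindent{\it Case 1: some $\sigma_{ij}$ is zero.} Then $2e$ is a period. So $K_3(e)=0$, and $\Delta_{ij}$ is a constant multiple of $\psi_{ij}(w+e)\psi_{ij}(w-e)$. For $p=r=\tau$ the coefficients in (\ref{coeff}) are
\begin{equation}\label{diag}
 (t_0^2+t_1^2,\ t_0^2-t_1^2,\ 2t_0t_1,\ 0),
\end{equation}
and the first three are nonzero by (\ref{gen}). Thus (\ref{face}) yields relations (\ref{comp}) with $J=\{0,1,2\}$. The tuples for $a$ and $b$ are not proportional, since the two products in (\ref{face}) are not. If the $\rho_j^2$ are distinct, proposition \ref{lift} gives (c).

Suppose instead that $\rho_k=\pm\rho_l$ for some $k\ne l$. For the three pairs of special sections, the vector (\ref{diag}) is proportional to $(1,\pm1,0,0)$, $(1,0,\pm1,0)$ and $(0,1,\pm i,0)$. Take $\psi$ in the pair supported on $\{k,l\}$, and let $\eta\in K(L)$ correspond to this pair. By (\ref{comp}),
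$$
 \alpha\psi(w+a)\psi(w-a)+\beta\psi(w+b)\psi(w-b)=\gamma\,\psi'(w+e)\psi'(w-e)
$$
for some $\psi'$ in the same pair. Here $\gamma\ne0$, since $a\pm b\notin K(L)$. This identity descends to the indecomposable ppav $A/\eta$, and the divisor of its right-hand side is twice a divisor because $2e=0$. Proposition \ref{hyp} gives (b).

\smallskip\noindent{\it Case 2: the $\sigma_{ij}$ are distinct and nonzero.} Both $\psi_{ij}$ and (\ref{face}) are even. So $\psi_{ij}(w+e)$ and $\psi_{ij}(w-e)$ have the same divisor, which means that $\psi_{ij}$ is special for $\sigma_{ij}$. Renumber so that $\sigma_{13}=e_1$. Then $\psi_{13}=\varphi_\e$ for some $\e$, up to a scalar.

We now use (\ref{dodgson}), in the variable $w=z+(y_{13}+U_2)/2$. After we remove a common exponential factor, it becomes an identity in $H^0(L^2)$ of the form
$$
 \psi(w+e)\psi'(w-e)=\alpha\,\tau(w+a)\varphi_\e(w-a)+\beta\,\tau(w+b)\varphi_\e(w-b),
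$$
with new $a,b,e$ and $\alpha\beta\ne0$. The divisors of $\psi,\psi'$ are translates of those of $\psi_{12},\psi_{23}$ by elements of $K(L)$. So we may take $\psi=\varphi_0+\xi\varphi_1$ and $\psi'=\varphi_0+\xi'\varphi_1$, with $\{\xi^2,\xi'^2\}=\{1,-1\}$.

The squares $m_j^2$ of the coefficients in (\ref{coeff}) are $2\xi\xi'(1,-1,1,-1)$ for the product on the left. For each product on the right they are $(t_\e^2,t_\e^2,t_{1-\e}^2,t_{1-\e}^2)$. We obtain (\ref{comp}) with $J=\{0,1,2,3\}$ and
$$
 (\rho_0^2:\rho_1^2:\rho_2^2:\rho_3^2)=(1:-1:q:-q),\qquad q=t_\e^2/t_{1-\e}^2.
$$
These four numbers are distinct by (\ref{gen}). The two products on the right are not proportional, since in (\ref{dodgson}) the function $\tau(z)$ divides neither $\tau(z+U_2)$ nor $X_{13}(z)$. Proposition \ref{lift} gives (c).
\end{proof}

\begin{proof}[Proof of theorem \ref{square}]
For a Jacobian, apply (\ref{minors}) to the matrix (\ref{fay}). The square root $h$ so obtained has the required factor of automorphy, and it is entire because its square is.

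Conversely, if $\Det=h^2$, then (\ref{det2}) gives
$$
 (P+a_0h)(P-a_0h)=4\Delta_{12}\Delta_{13}\Delta_{23}\ne0,
$$
and both factors on the left are theta functions of class $3\Theta$. So there are theta functions $X_{ij}$, for $i\ne j$, with
$$
 X_{ij}X_{ji}=\Delta_{ij},\qquad 2X_{12}X_{23}X_{31}=P+a_0h.
$$

Identify divisor classes with symmetric endomorphisms of $A$, and write the classes of $X_{12},X_{23},X_{31}$ as $1+u_1,1+u_2,1+u_3$. Then $u_1+u_2+u_3=0$, and the classes $1\pm u_i$ are nef. The eigenvalues of $u_i$ on $H_1(A,\Z)$ thus lie in $[-1,1]$, and the product of the nonzero ones is an integer. Hence they are $0$ or $\pm1$, and $u_i^2$ is a symmetric idempotent. As $A$ is indecomposable, $u_i=0$ or $u_i^2=1$.

If some $u_i=0$, the divisor of the corresponding function (\ref{face}) is $\Theta_e+\Theta_{-e}$ for some $e$. This gives three distinct collinear points on the Kummer variety, and we are done by Krichever's theorem.

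Otherwise all $u_i^2=1$. Then $(u_1-u_2)^2=3$, and $u_1-u_2$ anticommutes with $u_3$. So both eigenspaces of $u_3$ have dimension $g/2$, and the same holds for $u_1$ and $u_2$. An indecomposable ppav of dimension two is a Jacobian, so it remains to exclude $g\ge4$.

On $\Theta$ we have $X_{12}X_{23}X_{31}=a_1a_2a_3=a_2X_{13}X_{31}\not\equiv0$. Hence
$$
 X_{12}X_{23}=a_2X_{13}+a_0Y,
$$
where $Y$, like $X_{13}$, is a theta function of class $1-u_3$. Let $B$ be the identity component of the kernel of $1-u_3$. The divisor of $X_{13}$, and that of $Y$ if $Y\ne0$, is the pullback of an ample divisor on $A/B$. Since $\dim A/B\ge2$, both functions vanish on some translate of $B$. Therefore one of $X_{12},X_{23}$, say $X_{12}$, vanishes on that translate.

The divisor of $X_{12}$ is invariant under the identity component $B_1$ of the kernel of $1+u_1$. A tangent vector $v$ with $u_3v=v$ and $u_1v=-v$ satisfies $u_2v=0$, so it is zero. Hence $B+B_1=A$, and $X_{12}$ vanishes identically, a contradiction.
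\end{proof}

\begin{rem}
Proposition \ref{even} holds in every degree, and the restriction $h^0(L)\le2$ enters through proposition \ref{lift}. To treat double covers of curves of higher genus in the same way, one would have to recover the Jacobian of the base curve from the analogues of the numbers $\rho_j$. For an elliptic curve these numbers are unconstrained. In higher genus they would have to satisfy relations that we do not know how to derive from the Kashaev equation.
\end{rem}

\end{document}
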